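\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{{\mathrm d}}
\def\e{{\mathrm e}}
\def\mR{{\mathbb R}}
\def\mP{{\mathbb P}}
\def\mQ{{\mathbb Q}}
\def\mE{{\mathbb E}}
\def\mH{{\mathbb H}}
\def\mK{{\mathbb K}}
\def\mM{{\mathbb M}}
\def\sL{{\mathscr L}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\hL{\Delta^{\frac12}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\allowdisplaybreaks

\begin{document}
\title[Heat kernel estimates for critical fractional diffusions]{A necessary and sufficient
condition for heat kernel estimates of critical fractional diffusion operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

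\begin{abstract}
We show that the heat kernel of $a(t,x)\Delta^{1/2}+b(t,x)\cdot\nabla+c(t,x)$ is comparable
with the Poisson kernel if and only if $a$, $1/a$, $b$ are bounded and the integrals of the
kernel in each space variable are bounded above and below. No continuity of $a,b$ is
assumed, and the potential may be replaced by any continuous additive functional. For
H\"older $a,b$, a test on the constant function also decides the H\"older and gradient
estimates. We deduce the exact form of Kato's condition for potentials that change sign, and
the optimal Besov condition for distributional potentials. The criterion is false for
operators of order $\alpha\in(1,2)$.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Let $d\geq1$, and let $\hL$ be the operator on $\mR^d$ with symbol $-|\xi|$:
$$
\hL f(x)=\lim_{\eps\downarrow0}\int_{|z|>\eps}(f(x+z)-f(x))\,\nu(\dif z),\qquad
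\nu(\dif z)=c_d|z|^{-d-1}\dif z.
$$
Its heat kernel is the Poisson kernel
$$
\rho(t,x)=c_d\,t\,(t^2+|x|^2)^{-\frac{d+1}2}\asymp t\,(t+|x|)^{-d-1}.
$$
We ask which of the operators
$$
\sL:=\sL_{a,b}+c(t,x),\qquad \sL_{a,b}:=a(t,x)\hL+b(t,x)\cdot\nabla,
$$
have a heat kernel comparable with $\rho$.

In \cite{BJ}, Bogdan and Jakubowski treated Kato class drifts for $\Delta^{\alpha/2}$ with
$\alpha\in(1,2)$. The case $\alpha=1$, where drift and diffusion have the same order, was
studied by Xie and Zhang \cite{XZ}. Write $\mH^\beta$, $\beta\in(0,1)$, for the bounded Borel
functions that are $\beta$-H\"older in $x$ uniformly in $t$, and write $c\in\mK^\gamma_d$ if
$$
\lim_{\delta\downarrow0}\sup_{t,x}\int_0^\delta\!\!\int_{\mR^d}
r^{\gamma-1}\rho(r,z)|c(t\pm r,x-z)|\,\dif z\dif r=0.
$$
For $a,b\in\mH^\beta$, $\inf a>0$ and $c\in\mK^1_d$, they constructed the heat kernel and
compared it with $\rho$ on bounded time intervals (in the first arXiv version the lower bound
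requires $a=a(t)$). They proved a $\gamma$-H\"older estimate for $c\in\mK_d^{1-\gamma}$ and a
gradient estimate for H\"older continuous $c$. For $c=0$, Menozzi and Zhang \cite{MZ} obtained
two-sided and gradient estimates for all $\alpha\in(0,2)$, with matrix coefficients and
unbounded H\"older drifts. Chen and Zhang \cite{CZ} allowed Dini continuous jump kernels, and
Maekawa and Miura \cite{MM} proved upper bounds for divergence free drifts.

As for potentials, Bogdan, Hansen and Jakubowski \cite{BHJ} perturbed general transition
densities under Kato type conditions on $|c|$. Comparability fails for the Hardy potential
\cite{BGJP}. Oscillating potentials were studied by Sturm \cite{St} for Brownian motion. Kim,
Kim and Kuwae \cite{KKK} gave stability criteria for symmetric, time-homogeneous processes,
allowing functionals with a part of zero energy. We know of no earlier necessary and
sufficient condition for $\sL$, and of no estimate for $\sL$ that uses cancellation in $c$.

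To state such a condition we need a notion of heat kernel that presupposes no regularity. Let
$X$ be the coordinate process on the space of c\`adl\`ag paths in $\mR^d$, with the usual
augmented filtration $(\cF_t)$. We assume:
\begin{enumerate}
\item[(H)] $a\geq0$ and $b$ are Borel and locally bounded, and $(\mP_{s,x})$ is a Borel strong
Markov family, started from $x$ at time $s$, such that
$\psi(X_t)-\int_s^t\sL_{a,b}\psi(r,X_r)\dif r$ is a local martingale for every $\psi\in C_b^2$.
\end{enumerate}
This holds if $a,b\in\mH^\beta$ and $\inf a>0$. In general we neither need nor claim that the
family is unique. A \emph{continuous additive functional} is a real Borel function
$A_{s,t}(\omega)$ of $(s,t,\omega)$ that depends only on the path on $[s,t]$ and such that,
$\mP_{s,x}$-a.s.\ for all $(s,x)$, the map $t\mapsto A_{s,t}$ is continuous and
$A_{s,t}=A_{s,r}+A_{r,t}$ for $s\leq r\leq t$. The basic example is
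$A^c_{s,t}=\int_s^tc(r,X_r)\dif r$, but $A$ need not have finite variation. Put
$$
P_{s,t}f(x):=\mE_{s,x}\big[\e^{A_{s,t}}f(X_t)\big].
$$
The density $p=p_A$ of this kernel, if it exists, is the \emph{heat kernel}. It satisfies the
Chapman--Kolmogorov (C-K) equation. We write $p_c$ for $p_{A^c}$, and $P^0$, $p_0$ when $A=0$.
For $c\in\mK^1_d$, expanding the exponential gives the Duhamel series of \cite{XZ}, with time
reversed. Inequalities for $p(s,x;t,y)$ are meant for all $s,x,t$ and almost all $y$.

Fix $T\in(0,\infty]$ and consider the following conditions, required for all $0\leq s<t<T$,
$x\in\mR^d$ and Borel $f\geq0$:
\begin{gather}
p\text{ exists and }\ \kappa^{-1}\rho(t-s,x-y)\leq p(s,x;t,y)\leq\kappa\rho(t-s,x-y);
\tag{HK}\\
M^{-1}\leq P_{s,t}1(x)\leq M,\qquad M^{-1}\|f\|_1\leq\|P_{s,t}f\|_1\leq M\|f\|_1.\tag{M}
\end{gather}
Condition (M) says that the two masses $P_{s,t}1=\int p\,\dif y$ and
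$P_{s,t}^*1=\int p\,\dif x$ lie between $M^{-1}$ and $M$. Our main result is the following.

\begin{theorem}\label{T1}
Assume {\rm(H)}, and let $A$ be any continuous additive functional.
\begin{enumerate}[(i)]
\item (Sufficiency) Suppose that {\rm(M)} holds and that, for some $a_0,a_1,b_1>0$,
\begin{equation}\label{ab}
a_0\leq a\leq a_1,\qquad|b|\leq b_1\qquad\text{on }[0,T)\times\mR^d.
\end{equation}
Then {\rm(HK)} holds, with $\kappa$ depending only on $d,a_0,a_1,b_1,M$.
\item (Necessity) Suppose that {\rm(HK)} holds. Then {\rm(M)} holds with $M=\kappa$, and
\eqref{ab} holds almost everywhere, with constants depending only on $d$ and $\kappa$.
\end{enumerate}
\end{theorem}

Under (HK), changing $a,b$ on a null set does not affect (H), so the two parts are exact
converses. The constants do not depend on $T$. The other two estimates of \cite{XZ} can also be
tested on the function $1$. Below, $\gamma=1$ is the gradient estimate in its Lipschitz form.

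\begin{theorem}[H\"older and gradient estimates]\label{T2}
Let $a,b\in\mH^\beta$, $a\geq a_0>0$, $T<\infty$ and $\gamma\in(0,1]$, and let $A$ satisfy
{\rm(HK)}. Then
\begin{equation}\label{Hol}
|p(s,x;t,y)-p(s,x';t,y)|\leq\kappa'\frac{|x-x'|^\gamma}{(t-s)^\gamma}
\big(\rho(t-s,x-y)+\rho(t-s,x'-y)\big)
\end{equation}
holds for some $\kappa'$ if and only if, for some $M'$,
\begin{equation}\label{Hol1}
|P_{s,t}1(x)-P_{s,t}1(x')|\leq M'|x-x'|^\gamma(t-s)^{-\gamma}.
\end{equation}
The constant $\kappa'$ depends on $A$ only through $\kappa$ and $M'$.
\end{theorem}

The next two theorems give direct conditions on the potential. Let $\ell_A(\delta)$ be the
least $\ell$ such that, for $0\leq s<t<T$ with $t-s<\delta$, all $x$ and all $f\geq0$,
$$
\mE_{s,x}|A_{s,t}|\leq\ell,\qquad
\int_{\mR^d}\mE_{s,z}\big[|A_{s,t}|f(X_t)\big]\dif z\leq\ell\|f\|_1.
$$

\begin{theorem}[Kato's condition with cancellation]\label{T3}
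Assume {\rm(H)}, and suppose that $p_0$ satisfies {\rm(HK)}. If
$\ell_A(\delta)\leq1/(8\kappa)$, then
$$
|p_A-p_0|\leq C(d,\kappa)\,\ell_A(\delta)\,p_0\qquad\text{for }t-s<\delta.
$$
Moreover, $p_A/p_0$ and $p_{-A}/p_0$ both tend to $1$ uniformly as $t-s\to0$ if and only if
$\ell_A(0+)=0$.
\end{theorem}

The condition $c\in\mK^1_d$ amounts to $\ell_{A^{|c|}}(0+)=0$. Thus the right condition is
Kato's, with the absolute value moved outside the time integral.

Fix a smooth radial $\chi$ with $\chi=1$ on $\{|\xi|\leq1\}$ and $\chi=0$ on $\{|\xi|\geq2\}$.
Let $S_j$ be the multiplier $\chi(2^{-j}\xi)$, $\Delta_0:=S_0$ and $\Delta_j:=S_j-S_{j-1}$.
For a sequence $\omega_j\geq0$, consider the condition
\begin{equation}\label{B}
\sum_{j\geq0}\big(2^{-j\beta}\omega_j+2^{-j}\omega_j^2\big)<\infty.
\end{equation}

\begin{theorem}[Distributional potentials]\label{T4}
Let $a,b\in\mH^\beta$, $a\geq a_0>0$ and $T<\infty$. Let $c(t)$ be real tempered
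distributions, Borel in $t$, with $\sup_t\|\Delta_jc(t)\|_\infty\leq\omega_j$, and assume
\eqref{B}. Put $c^\eps:=c*\eps^{-d}\eta(\cdot/\eps)$, where $\eta$ is a real Schwartz function
with integral $1$.
\begin{enumerate}[(i)]
\item (Two-sided estimates) As $\eps\downarrow0$, $p_{c^\eps}/\rho$ converges uniformly. The
limit kernel $p_c$ does not depend on $\eta$, is continuous in $(x,y)$, and satisfies the C-K
equation and {\rm(HK)}. Moreover $p_c/p_0\to1$ uniformly as $t-s\to0$.
\item (H\"older and gradient estimates) The kernel $p_c$ satisfies \eqref{Hol} with
$\gamma\in(0,1)$ if $\omega_j=O(2^{j(1-\gamma)})$, and with $\gamma=1$ if
$\sum_j\omega_j<\infty$.
\item (Optimality) For every sequence $(\omega_j)$ that violates \eqref{B}, there are
time-independent $a\in\mH^\beta$ with $\inf a>0$ and $c$ with
$\|\Delta_jc\|_\infty\leq\omega_j$ such that, with $b=0$,
$$
\lim_{n\to\infty}\sup_x\int_{\mR^d}p_{S_nc}(0,x;t,y)\dif y=\infty\quad\text{for all }t>0.
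$$
\end{enumerate}
\end{theorem}

For time-independent $c$, condition \eqref{B} means $c\in B^{-1/2}_{\infty,2}$ if
$\beta>\frac12$, and $c\in B^{-\beta}_{\infty,1}$ if $\beta\leq\frac12$. These spaces contain
distributions that are not measures. The condition $\sum\omega_j<\infty$ holds for bounded
potentials that are Dini continuous in $x$, uniformly in $t$.

The proof of Theorem \ref{T1} uses neither a parametrix nor a perturbation series. Doob's
transform by $h=P1$ removes the potential, and $g=P^*1$ provides an invariant density $gh$, so
that Nash's method \cite{Na} applies. (Adjoint solutions play a similar role in the second
order estimates of Escauriaza \cite{Es}.) In the symmetric, time-homogeneous case one could now
quote Chen and Kumagai \cite{CK}. Here the transformed jump kernel is rough and not symmetric,
and its small jumps produce a drift that may be unbounded. The key observation is that this
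drift is a truncated Riesz transform of $h$, so it is bounded in $L^p$ mean at every scale.
This is special to order one: by Proposition \ref{ex}, the criterion fails for
$\alpha\in(1,2)$.

Section 2 sets up the transform, and Section 3 estimates the transformed kernel. Theorems
\ref{T1}--\ref{T3} are proved in Section 4 and Theorem \ref{T4} in Section 5. Section 6
contains the counterexample.

Throughout, $C$ is a positive constant that may change from line to line, $f\preceq g$ stands
for $f\leq Cg$, and $f\asymp g$ for $f\preceq g\preceq f$. We write
$\delta_zf:=f(\cdot+z)-f$. Results on $[0,T)$ will be applied freely to its subintervals.

\section{Preliminaries}

We recall the H\"older theory without potential, which is not used for Theorems \ref{T1} and
\ref{T3}.

\begin{proposition}[{\cite[Section 3]{XZ}, \cite[Theorem 1.1]{MZ}}]\label{known}
Let $a,b\in\mH^\beta$, $a\geq a_0>0$ and $T<\infty$. Then the martingale problem for
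$\sL_{a,b}$ is well posed. The density $p_0$ is continuous in $(x,y)$, solves
$\p_sp_0+\sL_{a,b}p_0=0$ in $(s,x)$, and satisfies {\rm(HK)} and
$$
|\nabla_xp_0(s,x;t,y)|+|\hL_xp_0(s,x;t,y)|\preceq(t-s)^{-1}\rho(t-s,x-y).
$$
The constants depend only on $d,\beta,a_0,T$ and the $\mH^\beta$-norms of $a,b$.
\end{proposition}

In \cite{MZ} the estimates are centred at a flow of $b$. As $b$ is bounded, this flow stays
within $C(t-s)$ of $x$.

Assume (H) from now on. By \cite[Theorem II.2.42]{JS}, $X$ is a semimartingale without
continuous martingale part, and its jump measure has compensator
$a(r,X_{r-})\nu(\dif z)\dif r$.

\begin{lemma}\label{path}
Let $N$ be a c\`adl\`ag $\mP_{s,x}$-martingale on $[s,t]$, let $u$ be Borel, and let $U,V$ be
continuous and adapted. Suppose that $N_\sigma=U_\sigma u(\sigma,X_\sigma)+V_\sigma$ a.s.\ for
every stopping time $\sigma\in[s,t]$. Then a.s., for all $r\in(s,t]$,
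$$
N_r=U_ru(r,X_r)+V_r,\qquad N_{r-}=U_ru(r,X_{r-})+V_r.
$$
\end{lemma}
\begin{proof}
The first identity follows from the optional section theorem. If $\sigma$ is predictable, then
$X_\sigma=X_{\sigma-}$ a.s., because the compensator is continuous in time. So $N_\sigma$ is
$\cF_{\sigma-}$-measurable, and $N_{\sigma-}=\mE[N_\sigma|\cF_{\sigma-}]=N_\sigma$. The
predictable section theorem gives the second identity.
\end{proof}

Now assume (M) and fix $t_0<T$. For $r\leq t_0$ let $h(r,\cdot):=P_{r,t_0}1$, let $g(r,\cdot)$
be the density of the measure $f\mapsto\int P_{0,r}f\,\dif x$, and let $m:=gh$. Then
$M^{-1}\leq g,h\leq M$. By the strong Markov property and Lemma \ref{path},
$$
Z_r:=\e^{A_{s,r}}h(r,X_r)/h(s,x)
$$
is a positive c\`adl\`ag $\mP_{s,x}$-martingale, and
\begin{equation}\label{Z}
Z_r/Z_{r-}=h(r,X_r)/h(r,X_{r-}).
\end{equation}
Define $\mQ_{s,x}:=Z_{t_0}\mP_{s,x}$, with expectation $\mE^\mQ$. Its transition operators are
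$$
Q_{s,t}f:=P_{s,t}(h(t,\cdot)f)/h(s,\cdot),\qquad s\leq t\leq t_0.
$$
We also put $\Gamma(f_1,f_2):=\int\delta_zf_1\,\delta_zf_2\,\nu(\dif z)$, with the value $0$
where the integral does not converge absolutely.

\begin{lemma}\label{doob}
\begin{enumerate}[(i)]
\item For $f\geq0$, $\int m(s,\cdot)Q_{s,t}f=\int m(t,\cdot)f$. Hence
$\|Q_{s,t}f\|_1\asymp\|f\|_1$ and $\|Q_{s,t}f\|_p\leq M^{4/p}\|f\|_p$ for $1\leq p<\infty$.
\item If $f$ is bounded and $v(r,\cdot)=Q_{r,t}f$, then $v(r,X_r)$ is a c\`adl\`ag
$\mQ_{s,x}$-martingale with left limits $v(r,X_{r-})$.
\item (L\'evy system) For predictable $U\geq0$ and Borel $F\geq0$,
$$
\mE^\mQ\!\!\sum_{s<r\leq t,\ X_r\neq X_{r-}}\!\!U_rF(r,X_{r-},X_r)
=\mE^\mQ\int_s^t\!\!\int_{\mR^d}U_r\,(FJ)(r,X_r,z)\,\dif z\dif r,
$$
where $J(r,x,z):=c_d\,a(r,x)\frac{h(r,z)}{h(r,x)}|x-z|^{-d-1}$.
\item Let $\phi$ be bounded. Suppose that $\phi(r,X_r)$ has left limits $\phi(r,X_{r-})$ and
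that $N_t=\phi(t,X_t)-\int_s^tF(r,X_r)\dif r$ is a purely discontinuous $\mP_{s,x}$-local
martingale. Then
$$
\phi(t,X_t)-\int_s^t\Big(F+\frac ah\Gamma(h,\phi)\Big)(r,X_r)\,\dif r
$$
is a $\mQ_{s,x}$-local martingale.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Both sides equal $\int P_{0,t}(h(t,\cdot)f)\,\dif x$. The $L^p$ bound follows by Jensen's
inequality.

(ii) Apply Lemma \ref{path} to the $\mP_{s,x}$-martingale
$\mE_{s,x}[\e^{A_{s,t}}h(t,X_t)f(X_t)|\cF_r]$, and divide by $h(s,x)Z_r$.

(iii) The left side equals $\mE_{s,x}\sum Z_rU_rF(r,X_{r-},X_r)$. Insert \eqref{Z} and use the
compensator under $\mP_{s,x}$.

(iv) Since $N$ has bounded jumps, $[N,Z]=\sum\Delta N\Delta Z$ has locally integrable
variation \cite[Lemma III.3.14]{JS}. By \eqref{Z}, its compensator is the absolutely convergent
integral $\int Z_r\frac ah\Gamma(h,\phi)(r,X_r)\dif r$. Now apply Girsanov's theorem
\cite[Theorem III.3.11]{JS}.
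\end{proof}

The next lemma is the step that depends on the order being one. For $R>0$ set
$$
H_R(r,y):=1+\sup_{0<\eps<R}\Big|\int_{\eps<|z|<R}h(r,y+z)\,z\,\nu(\dif z)\Big|.
$$

\begin{lemma}\label{riesz}
Let $\psi\in C_b^2$ and $\psi_R:=\psi((\cdot-x)/R)$. There is a Borel function $D$ with
$|D|\leq C(d,M,\|\psi\|_{C^2})R^{-1}H_R$ such that
$$
\psi_R(X_t)-\int_s^t(b\cdot\nabla\psi_R+aD)(r,X_r)\,\dif r
$$
is a $\mQ_{s,x}$-local martingale. Moreover, for $1<p<\infty$ and all $r$,
\begin{equation}\label{HR}
\|H_R(r,\cdot)\|_{L^p(B(x,R))}\leq C(d,p,M)R^{d/p}.
\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma \ref{doob}(iv) to $\psi_R$. At the points where $\Gamma(h,\psi_R)$ converges
absolutely, put
$$
D:=\hL\psi_R+\frac1h\Gamma(h,\psi_R)
=\frac1{h(r,y)}\lim_{\eps\downarrow0}\int_{|z|>\eps}\delta_z\psi_R(y)\,h(r,y+z)\,\nu(\dif z).
$$
Put $D:=0$ elsewhere. By the proof of Lemma \ref{doob}(iv), for almost all $r$ either the
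first case occurs at $(r,X_r)$ or $a(r,X_r)=0$. The region $|z|\geq R$ contributes $O(R^{-1})$
to $D$. For $|z|<R$, write $\delta_z\psi_R=z\cdot\nabla\psi_R+O(R^{-2}|z|^2)$. The remainder
contributes $O(R^{-1})$, and the linear term $O(R^{-1}H_R)$.

Finally, $z\,\nu(\dif z)$ is the kernel of the Riesz transform. So on $B(x,R)$, the function
$H_R-1$ is at most twice the maximal truncated Riesz transform of $h(r,\cdot)1_{B(x,2R)}$.
This operator is bounded on $L^p$ \cite[Chapter II]{Ste}, which gives \eqref{HR}.
\end{proof}

Fix $(s,x)$ and $0<t-s\leq R$. Let $\sigma_R:=\inf\{r\geq s:|X_r-x|\geq R\}$ and
$$
\langle F\rangle_p:=\Big(R^{-d-1}\int_s^t\!\!\int_{B(x,R)}|F|^p\Big)^{1/p}.
$$
By \eqref{HR}, $\langle H_R\rangle_p\preceq1$ for each $p\in(1,\infty)$.

\begin{lemma}\label{occ}
Suppose that $Q_{s,r}f(x)\preceq(r-s)^{-d}\|f\|_1$ for $s<r\leq t$ and $f\geq0$. Then, with
$p=2(d+1)$,
$$
\mE^\mQ_{s,x}\int_s^{t\wedge\sigma_R}|F|(r,X_r)\,\dif r\preceq\sqrt{(t-s)R}\;\langle F\rangle_p.
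$$
\end{lemma}
\begin{proof}
By Jensen's inequality, the left side is at most
$C\int_s^t(r-s)^{-d/p}\|F(r,\cdot)\|_{L^p(B(x,R))}\dif r$. Apply H\"older's inequality in $r$.
\end{proof}

We also need the John--Nirenberg inequality for processes, which goes back to Stroock and
Varadhan. We follow L\^e \cite{Le} in testing it only at deterministic times.

\begin{lemma}\label{JN}
Let $(V_r)_{0\leq r\leq\tau}$ be continuous with $V_0=0$, and adapted to a complete filtration
$(\cG_r)$ on a space of finite measure $\mM$. Suppose that
$\int_F|V_\tau-V_r|\dif\mM\leq\ell\,\mM(F)$ for all $r$ and $F\in\cG_r$. Then
$\int\e^{|V_\tau|/(8\ell)}\dif\mM\leq10\int\dif\mM$.
\end{lemma}
\begin{proof}
The hypothesis extends to stopping times with finitely many values. By approximation from
above and Fatou's lemma, it extends to all stopping times. Let
$F_n:=\{\sup|V|\geq4n\ell\}$. Let $\sigma_n$ be the first time that $|V|=4n\ell$, or $\tau$ if
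there is none. Then
$$
4\ell\,\mM(F_{n+1})\leq\int_{F_n}|V_{\sigma_{n+1}}-V_{\sigma_n}|\dif\mM\leq2\ell\,\mM(F_n).
$$
Hence $\mM(F_n)\leq2^{-n}\mM(F_0)$, and $\sum_{n\geq0}\e^{(n+1)/2}2^{-n}\leq10$.
\end{proof}

\section{Heat kernel of the transformed operator}

In this section we assume (H), (M) and \eqref{ab}, so that $J(r,x,z)\asymp|x-z|^{-d-1}$. All
times lie in $[0,t_0]$, and constants depend only on $d,a_0,a_1,b_1,M$.

\begin{lemma}\label{nash}
For $s<t$, $f\geq0$ and every $x$, we have $Q_{s,t}f(x)\preceq(t-s)^{-d}\|f\|_1$. In
particular, $Q_{s,t}$ has a density $q(s,x;t,y)$.
\end{lemma}
\begin{proof}
We may assume that $f$ is bounded and integrable. Let $v(r,\cdot):=Q_{r,t}f$.

(1) Suppose $\|f\|_1=1$, and let $s<s'\leq t$. The quadratic variation of the martingale
$v(r,X_r)$ dominates the sum of its squared jumps. So by Lemma \ref{doob}(ii) and (iii),
$$
Q_{s,s'}(v(s',\cdot)^2)-v(s,\cdot)^2\succeq\int_s^{s'}Q_{s,r}\,\Gamma_r\,\dif r,\qquad
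\Gamma_r:=\int|\delta_zv(r,\cdot)|^2\nu(\dif z).
$$
Integrate against $m(s,\cdot)$ and put $E(r):=\int m(r,\cdot)v(r,\cdot)^2$. We use Lemma
\ref{doob}(i) and Nash's inequality
$\|u\|_2^{2+2/d}\preceq\|u\|_1^{2/d}\int\|\delta_zu\|_2^2\,\nu(\dif z)$. They give
$$
E(s')\geq\Phi(s'):=E(s)+C^{-1}\int_s^{s'}E(r)^{1+1/d}\dif r.
$$
Thus $\Phi'\geq C^{-1}\Phi^{1+1/d}$ a.e., and $\Phi(t)<\infty$. Therefore
$E(s)=\Phi(s)\preceq(t-s)^{-d}$. In other words, $\|Q_{s,t}f\|_2\preceq(t-s)^{-d/2}\|f\|_1$.

(2) Since $(Qf)^p\leq Q(f^p)$, step (1) gives
$\|Q_{s,t}f\|_{2p}\leq(C(t-s)^{-d/2})^{1/p}\|f\|_p$ for $p\geq1$. Apply this with $p=2^k$ on
$[r_{k+1},r_k]$, where $r_k:=s+2^{-k}(t-s)$ and $0\leq k<n$. Then apply Lemma \ref{doob}(i) on
$[s,r_n]$. We obtain
$$
\|Q_{s,t}f\|_{2^n}\preceq(t-s)^{-d(1-2^{-n})}\|f\|_1
$$
uniformly in $n$. Letting $n\to\infty$ proves the assertion for almost every $x$.

(3) Let $t':=(s+t)/2$. By (2), $v\leq K:=C(t-s)^{-d}\|f\|_1$ on $[s,t']\times\mR^d$ outside a
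Lebesgue null set. By the L\'evy system, a.s.\ no jump lands in this set. Let $\sigma$ be the
time of the first jump larger than $\eps$. Optional stopping at $\sigma\wedge t'$ gives
$$
v(s,x)\leq K+\|f\|_\infty\mQ_{s,x}(\sigma>t').
$$
Such jumps have intensity at least $1/(C\eps)$, so $\mE^\mQ(\sigma\wedge t'-s)\leq C\eps$. Let
$\eps\downarrow0$.
\end{proof}

\begin{lemma}\label{exit}
If $t-s\leq R$, then $\mQ_{s,x}(\sigma_R\leq t)\preceq\sqrt{(t-s)/R}$.
\end{lemma}
\begin{proof}
Take $\psi\in C_b^2$ with $\psi\geq0$, $\psi(0)=0$ and $\psi=1$ outside $B(0,1)$. By Lemmas
\ref{riesz}, \ref{occ} and \ref{nash},
$$
\mQ_{s,x}(\sigma_R\leq t)\leq\mE^\mQ\psi_R(X_{t\wedge\sigma_R})
\preceq\frac1R\,\mE^\mQ\int_s^{t\wedge\sigma_R}H_R(r,X_r)\dif r\preceq\sqrt{\frac{t-s}R}.
$$
\end{proof}

The exponent $\frac12$ is not sharp, but it is enough. We pass to off-diagonal bounds through
the L\'evy system, in the spirit of \cite{BL,CK}, in a way that needs no dual process.

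\begin{theorem}\label{Q}
We have $q(s,x;t,y)\asymp\rho(t-s,x-y)$.
\end{theorem}
\begin{proof}
Fix $t$, $y$ and $\eps>0$. Let $f:=1_{B(y,\eps)}/|B(y,\eps)|$ and $v(s,\cdot):=Q_{s,t}f$. Given
$(s,x)$, write $\tau:=t-s+\eps$ and $R:=|x-y|$. By Lemmas \ref{nash} and \ref{doob}(i),
\begin{equation}\label{v}
v(s,x)\preceq\tau^{-d},\qquad\|v(s,\cdot)\|_1\asymp1.
\end{equation}
Let $N\geq4$, suppose that $R\geq N\tau$, and let $\sigma:=\sigma_{R/4}$. On $\{\sigma>t\}$ we
have $f(X_t)=0$. So optional stopping gives $v(s,x)=I_1+I_2$, where
\begin{align*}
I_1&:=\mE^\mQ\big[v(\sigma,X_\sigma);\ \sigma\leq t,\ |X_\sigma-y|\geq R/2\big],\\
I_2&:=\mE^\mQ\big[v(\sigma,X_\sigma);\ \sigma\leq t,\ |X_\sigma-y|<R/2\big].
\end{align*}
The event in $I_2$ requires a jump from the closure of $B(x,R/4)$ into $B(y,R/2)$. By the
L\'evy system,
\begin{equation}\label{I2}
I_2\asymp R^{-d-1}\,\mE^\mQ\int_s^{t\wedge\sigma}\!\!\int_{B(y,R/2)}v(r,z)\,\dif z\dif r.
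\end{equation}

(1) (Upper bound) For $\eta>0$ put $W(s,x):=\eta+\tau(\tau+R)^{-d-1}$, and let $S$ be the
supremum of $v/W$ over $[0,t]\times\mR^d$. It is finite because $v$ is bounded. If $R<N\tau$,
then $v\leq C_NW$ by \eqref{v}. If $R\geq N\tau$, then $I_2\preceq W(s,x)$ by \eqref{v} and
\eqref{I2}. On the event in $I_1$ we have $W(\sigma,X_\sigma)\leq4^{d+1}W(s,x)$. So Lemma
\ref{exit} gives $I_1\leq CN^{-1/2}S\,W(s,x)$. Altogether
$$
S\leq C_N+CN^{-1/2}S.
$$
Fix $N$ large and let $\eta\downarrow0$. This gives
\begin{equation}\label{up}
v(s,x)\preceq\rho(t-s+\eps,x-y).
\end{equation}
The upper bound for $q$ follows from Lebesgue's differentiation theorem.

(2) (Lower bound) Let $R\geq N\tau$ and $s\leq r\leq t$. By \eqref{up}, the integral of
$v(r,\cdot)$ outside $B(y,R/2)$ is at most $C/N$. Enlarge $N$ so that, by \eqref{v} and Lemma
\ref{exit}, $\int_{B(y,R/2)}v(r,\cdot)\succeq1$ and $\mQ_{s,x}(\sigma>t)\geq\frac12$. Then
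\eqref{I2} gives $v(s,x)\succeq(t-s)R^{-d-1}$. Letting $\eps\downarrow0$ proves the lower bound
for $|x-y|>N(t-s)$.

For $|x-y|\leq N(t-s)$, use the C-K equation at time $(s+t)/2$, and integrate only over
$2N(t-s)\leq|z-x|\leq3N(t-s)$. By the case just proved, both factors are
$\succeq(t-s)^{-d}$ there. Hence $q(s,x;t,y)\succeq(t-s)^{-d}$.
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T3}}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (i) follows from Theorem \ref{Q}, since $p(s,x;t,y)=q(s,x;t,y)h(s,x)/h(t,y)$ and $t_0<T$
is arbitrary.

For (ii), integrating (HK) gives (M). So Section 2 applies, and $q\asymp\rho$. Let
$p=2(d+1)$. Almost every $(s,x)$ is an $L^{2p}$-Lebesgue point of $a$ and $b$. Fix such a point
and $t_0\in(s,T)$, and write $\bar a:=a(s,x)$, $\bar b:=b(s,x)$. Let $t:=s+\theta R$ and
$\sigma:=t\wedge\sigma_R$, where $\theta\in(0,1)$ is fixed and $R\downarrow0$. By Lemma
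\ref{occ}, \eqref{HR} and H\"older's inequality,
\begin{equation}\label{leb}
\mE^\mQ\int_s^\sigma\big(|a-\bar a|H_R+|b-\bar b|\big)\dif r=o(R),\qquad
\mE^\mQ\int_s^\sigma H_R\,\dif r\preceq R,
\end{equation}
where the integrands are evaluated at $(r,X_r)$. Constants below depend only on $d,\kappa$.

(1) Since $q\preceq\rho$, we have $\mQ_{s,x}(|X_t-x|\geq R/2)\preceq\theta$. For the same
reason, $Q_{r,t}1_{B(x,R/2)}(z)\preceq\theta$ if $|z-x|\geq R$ and $s\leq r\leq t$. By optional
stopping, $\mQ_{s,x}(\sigma_R\leq t)\preceq\theta$. Fix $\theta=\theta(d,\kappa)$ so small that
$\mE^\mQ(\sigma-s)\geq\theta R/2$.

(2) At most one jump larger than $2R$ occurs in $(s,\sigma]$. By the L\'evy system and
\eqref{leb},
$$
1\succeq R^{-1}\,\mE^\mQ\int_s^\sigma a\,\dif r\geq\bar a\theta/2-o(1).
$$
Thus $\bar a\preceq1$.

(3) Take a unit vector $e$ with $e\cdot\bar b=|\bar b|$. Take $\psi$ with
$\|\psi\|_{C^2}\preceq1$ and $\psi(z)=e\cdot z$ on $B(0,1)$. Lemma \ref{riesz} and \eqref{leb}
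give
$$
|\bar b|\theta/2\leq\mE^\mQ\psi_R(X_\sigma)+C\bar a+o(1).
$$
Thus $|\bar b|\preceq1$.

(4) Now let $\theta\in(0,1)$ be arbitrary. Take $\psi\geq0$ with $\psi=0$ on $B(0,\frac12)$ and
$\psi=1$ outside $B(0,1)$. By $q\asymp\rho$, Lemma \ref{riesz} and \eqref{leb},
\begin{align*}
\theta\preceq\mQ_{s,x}(|X_t-x|\geq R)&\leq\mE^\mQ\psi_R(X_\sigma)\\
&\preceq\frac{|\bar b|}R\int_s^t\mQ_{s,x}(|X_r-x|\geq R/2)\,\dif r+\bar a+o(1)
\preceq\theta^2+\bar a+o(1).
\end{align*}
A small choice of $\theta$ gives $\bar a\succeq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Integrating \eqref{Hol} in $y$ gives \eqref{Hol1}. Conversely, assume \eqref{Hol1}. Rescaling
space and time by the same factor, we may take $s=0$ and $t=t_0=1$. This multiplies the
H\"older norms of $a,b$ by at most $1\vee T^\beta$. Now $h(r,\cdot)$ is $\gamma$-H\"older,
uniformly for $r\leq\frac12$. Fix $y$ and let $w:=\rho(1,\cdot-y)$. For $\theta\in(0,1]$ put
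$$
|f|_0:=\sup|f|/w,\qquad|f|_\theta:=|f|_0+\sup_{0<|e|\leq1}|e|^{-\theta}|\delta_ef|_0.
$$
We use that $w(\cdot+z)\asymp w$ for $|z|\leq2$, that $\rho(\tau,\cdot)*w\preceq w$ for
$\tau\leq1$, and hence that $\int_{|z|>1}w(\cdot+z)\nu(\dif z)\preceq w$. Set
$$
\theta:=\beta\wedge\tfrac\gamma3,\qquad\mu:=1-\tfrac\gamma3,\qquad
B_rf:=\frac ah(r,\cdot)\,\Gamma(h(r,\cdot),f).
$$

(1) We claim that, for $0\leq r<r'\leq\frac12$ and $\lambda\in(0,1]$,
\begin{equation}\label{sm}
|P^0_{r,r'}f|_\lambda\preceq\frac{|f|_0}{(r'-r)^{\lambda}},\qquad
|P^0_{r,r'}f|_1\preceq\frac{|f|_\theta}{(r'-r)^{1-\theta}},\qquad
|B_rf|_\theta\preceq|f|_\mu.
\end{equation}
The first bound follows from Proposition \ref{known} by interpolation. For the second, write
$\nabla P^0_{r,r'}f(x)=\int\nabla_xp_0(r,x;r',z)(f(z)-f(x))\dif z$ and split the integral at
$|z-x|=1$. For the third, let $|f|_\mu=1$ and $|e|\leq1$. If $|z|\leq1$, then
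$$
|\delta_e\delta_zh|\preceq|e|^\theta|z|^{\gamma-\theta},\qquad
|\delta_e\delta_zf|\preceq|e|^\theta|z|^{\mu-\theta}w,
$$
so $|\delta_e(\delta_zh\,\delta_zf)|\preceq|e|^\theta|z|^{\gamma+\mu-\theta}w$. If $|z|>1$, this
quantity is $\preceq|e|^\theta(w+w(\cdot+z))$. Since $\gamma+\mu-\theta>1$, integration against
$\nu$ gives $|\delta_e\Gamma(h,f)|\preceq|e|^\theta w$. Likewise $|\Gamma(h,f)|\preceq w$. As
$a/h$ is $\theta$-H\"older, the claim follows.

(2) Let $f:=1_{B(y,\eps)}/|B(y,\eps)|$ with $\eps\leq1$, and let $v(r):=Q_{r,1}f$. By (HK),
$|v(\frac12)|_0\preceq1$. Since $\mu<1$, the bounds \eqref{sm} show that Picard iteration
converges to a bounded solution of
$$
\tilde v(r)=P^0_{r,1/2}v(\tfrac12)+\int_r^{1/2}P^0_{r,r'}B_{r'}\tilde v(r')\,\dif r',\qquad
|\tilde v(r)|_\mu\preceq(\tfrac12-r)^{-\mu}.
$$
Using \eqref{sm} once more,
$$
|\tilde v(0)|_1\preceq1+\int_0^{1/2}r^{\theta-1}(\tfrac12-r)^{-\mu}\dif r\preceq1.
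$$

(3) By the strong Markov property and Lemma \ref{path}, the process
$\tilde v(r,X_r)+\int_0^rB_{r'}\tilde v(r')(X_{r'})\dif r'$ is a c\`adl\`ag
$\mP_{0,x}$-martingale, and $\tilde v(r,X_r)$ has left limits $\tilde v(r,X_{r-})$. This
martingale is purely discontinuous. Indeed, uniqueness for the martingale problem gives the
representation property \cite[Theorem III.4.29]{JS}, and $X$ has no continuous martingale
part. By Lemma \ref{doob}(iv), $\tilde v(r,X_r)$ is a bounded $\mQ_{0,x}$-martingale. Hence
$\tilde v(0)=v(0)$, and $|v(0)|_1\preceq1$.

Since $P_{0,1}f=h(0,\cdot)v(0)$, we obtain
$|P_{0,1}f(x)-P_{0,1}f(x')|\preceq|x-x'|^\gamma w(x)$ for $|x-x'|\leq1$. Letting
$\eps\downarrow0$ gives \eqref{Hol} for these $x,x'$. For $|x-x'|>1$ it follows from (HK).
\end{proof}

By convexity, $|\e^u-1|\leq\lambda^{-1}(\e^{\lambda u}+\e^{-\lambda u})$ for $u\in\mR$ and
$\lambda\geq1$. So for any two functionals $A,A'$,
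\begin{equation}\label{conv}
|p_{A+A'}-p_A|\leq\lambda^{-1}\big(p_{A+\lambda A'}+p_{A-\lambda A'}\big),\qquad\lambda\geq1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{T1}(ii) we may assume \eqref{ab}. Let $\ell:=\ell_A(\delta)$, which we may take
to be positive. Let $\lambda:=1/(8\kappa\ell)\geq1$ and $t-s<\delta$. By the Markov property,
Lemma \ref{JN} applies to $V_r=A_{s,s+r}$ under $\mP_{s,x}$. Thus
$\mE_{s,x}\e^{\lambda|A_{s,t}|}\leq10$.

For the other mass, let $f\geq0$ be integrable, and put
$\mM:=f(X_t)\int\mP_{s,x}\dif x$. Let $F$ be an event that depends on the path on $[r,t]$, and
put $\phi(z):=\mE_{r,z}[1_Ff(X_t)]$. Then
$$
\int_F|A_{s,r}|\dif\mM=\int\mE_{s,x}\big[|A_{s,r}|\phi(X_r)\big]\dif x
\leq\ell\|\phi\|_1\leq\kappa\ell\|P^0_{s,r}\phi\|_1=\kappa\ell\,\mM(F).
$$
So Lemma \ref{JN} applies to $V_r=A_{t-r,t}$ with the backward filtration. It gives
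$\int\e^{\lambda|A_{s,t}|}\dif\mM\leq10\kappa\|f\|_1$.

These are the upper bounds in (M) for $\pm\lambda A$. The lower bounds follow from them by the
Cauchy--Schwarz inequality, with $M=10\kappa^3$. By Theorem \ref{T1},
$p_{\pm\lambda A}\preceq p_0$ for $t-s<\delta$. Now \eqref{conv} gives
$|p_A-p_0|\preceq\ell p_0$, and the same holds for $-A$.

Conversely, suppose that $p_A+p_{-A}\leq2(1+\eta)p_0$ for $t-s<\delta$. Since
$\e^u+\e^{-u}\geq2+u^2$, we have $\mE_{s,x}[A_{s,t}^2f(X_t)]\leq2\eta P^0_{s,t}f(x)$ for
$f\geq0$. The Cauchy--Schwarz inequality then gives $\ell_A(\delta)\leq\kappa\sqrt{2\eta}$.
\end{proof}

\section{Proof of Theorem \ref{T4}}

In this section $a,b\in\mH^\beta$, $a\geq a_0>0$ and $T<\infty$. By Theorems \ref{T1} and
\ref{T2}, it remains to estimate the two masses. We use a frequency localized maximum principle
(cf.\ \cite{WZ}). The idea of removing a band-limited piece from a positive kernel is taken
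from Li \cite{Li}.

\begin{lemma}\label{max}
Let $\delta\leq1$. Let $f$ be bounded on $[0,\delta]\times\mR^d$ and Lipschitz in time, with
$f(0,\cdot)=0$ and with spatial spectrum in the support of the symbol of $\Delta_j$. If
$\p_rf=a\hL f\pm b\cdot\nabla f+F$, then
$\|f\|_\infty\preceq(\delta\wedge2^{-j})\|F\|_\infty$.
\end{lemma}
\begin{proof}
All spatial derivatives of $f$ are bounded, so the maximum principle gives
$\|f\|_\infty\leq\delta\|F\|_\infty$. Let $j\geq1$. Choose an even Schwartz function $k$ with
$0\leq k(z)\leq c_d|z|^{-d-1}$, with $k_0:=\int k>0$, and with $\hat k$ supported in
$\{|\xi|<\frac12\}$. A small multiple of the square of a band-limited function will do. Put
$k_j(z):=2^{j(d+1)}k(2^jz)$. Then $k_j*f=0$, and therefore
$$
\hL f=\mathrm{p.v.}\int\delta_zf\,\big(\nu(\dif z)-k_j(z)\dif z\big)-k_02^jf.
$$
The measure in this formula is nonnegative. The maximum principle for the resulting equation
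gives $\|f\|_\infty\leq\|F\|_\infty/(a_0k_02^j)$.
\end{proof}

\begin{lemma}\label{mass}
Let $(\omega_j)$ satisfy \eqref{B}. There is $\delta>0$, depending only on $(\omega_j)$ and the
data of Proposition \ref{known}, with the following property. If $c$ is bounded, Lipschitz in
$x$ uniformly in $t$, and $\|\Delta_jc\|_\infty\leq\omega_j$, then {\rm(M)} holds with $M=2$ for
$t-s\leq\delta$. In the two cases of Theorem \ref{T4}(ii), $P_{s,t}1$ is moreover
$\gamma$-H\"older for $t-s\leq\delta$, with a constant that does not depend on $c,s,t$.
\end{lemma}
\begin{proof}
Put $\Lambda_j:=1+\sum_{k\leq j+3}\omega_k$ and $\eps_j:=\delta\wedge2^{-j}$. By \eqref{B} and
Young's inequality for sequences, $(2^{-j\beta}\Lambda_j)\in\ell^1$ and
$(2^{-j/2}\Lambda_j)\in\ell^2$. By dominated convergence,
$$
\vartheta(\delta):=\sum_j\eps_j\Lambda_j\big(2^{j(1-\beta)}+\Lambda_j\big)\to0
\qquad\text{as }\delta\downarrow0.
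$$
Let $t-s\leq\delta$, and let $u(r)$, $r\in[s,t]$, be either $P^*_{s,r}1$ or $P_{r,t}1$. It is
bounded, by Proposition \ref{known}. Put $u_j:=\sup_r\|\Delta_j(u(r)-1)\|_\infty$, so that
$\|u-1\|_\infty\leq\sum u_j$. With $\tilde\Delta_k:=\sum_{|l-k|\leq2}\Delta_l$, the supports of
the symbols give
\begin{equation}\label{supp}
\Delta_j(\Delta_kf_1\cdot f_2)=\Delta_j(\Delta_kf_1\cdot\tilde\Delta_{j\vee k}f_2)
\qquad\text{if }|j-k|>3.
\end{equation}
Write $c=\sum\Delta_kc$ and use \eqref{supp} for $k>j+3$. This yields
\begin{equation}\label{prod}
\|\Delta_j(cu)\|_\infty\preceq\Lambda_j\|u\|_\infty+\sum_l\Lambda_lu_l
\preceq\Lambda_j\Big(1+\sum_l\Lambda_lu_l\Big).
\end{equation}

(1) Let $u(r)=P^*_{s,r}1$. By It\^o's formula, $\p_ru=\hL(au)-\mathrm{div}(bu)+cu$ when tested
against Schwartz functions. So $\Delta_j(u-1)$ satisfies the equation of Lemma \ref{max} with
$$
F=[\Delta_j\hL,a]u-\sum_i[\Delta_j\p_i,b_i]u+\Delta_j(cu).
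$$
The convolution kernels of $\Delta_j\hL$ and $\Delta_j\p_i$ are
$O(2^{j(d+1)}(1+2^j|z|)^{-d-1})$. Hence the commutators are $O(2^{j(1-\beta)}\|u\|_\infty)$.
Since $c$ is bounded, Lemma \ref{max} first gives $u_j=O(2^{-j\beta})$, so that
$Y:=\sum\Lambda_lu_l$ is finite. With \eqref{prod}, the same lemma gives
$$
u_j\preceq\eps_j\big(2^{j(1-\beta)}+\Lambda_j\big)(1+Y),\qquad\text{so}\qquad
Y\preceq\vartheta(\delta)(1+Y).
$$
For small $\delta$ we conclude that $\|u-1\|_\infty\leq Y\leq\frac12$.

(2) Let $u(r)=P_{r,t}1=1+\int_r^tP^0_{r,r'}(cu)(r')\dif r'$. By Proposition \ref{known}, $u$ is
H\"older in $x$, and then so is $cu$. Using the proposition again, $\nabla u$ and $\hL u$ are
bounded and $\p_ru+\sL u=0$ in integrated form. In particular $u_j=O(2^{-j})$, so that
$Y:=\sum(2^{l(1-\beta)}+\Lambda_l)u_l$ is finite. After reversing time, Lemma \ref{max} applies
to $\Delta_j(u-1)$ with
$$
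F=[\Delta_j,a]\hL u+\sum_i[\Delta_j,b_i]\p_iu+\Delta_j(cu).
$$
We have
$\|[\Delta_j,a]\Delta_kf\|_\infty\preceq2^{-\beta(j\vee k)}\|\Delta_kf\|_\infty$, and the same
for $b_i$. For $k\leq j+3$ this follows from H\"older continuity. For $k>j+3$ it follows from
\eqref{supp} and $\|\tilde\Delta_ka\|_\infty\preceq2^{-k\beta}$. Hence
\begin{equation}\label{uj}
u_j\preceq\eps_j\Big(\|\Delta_j(cu)\|_\infty+\sum_k2^{k-\beta(j\vee k)}u_k\Big)
\preceq\eps_j\Lambda_j(1+Y).
\end{equation}
Again $Y\preceq\vartheta(\delta)(1+Y)$, and $\|u-1\|_\infty\leq Y\leq\frac12$ for small
$\delta$.

(3) Keep $u$ as in (2). By \eqref{uj}, $u_j\preceq2^{-j}\Lambda_j$. If
$\omega_j=O(2^{j(1-\gamma)})$ with $\gamma<1$, then $u_j\preceq2^{-j\gamma}$, so $u$ is
$\gamma$-H\"older. If $\sum\omega_j<\infty$, then $u_j\preceq2^{-j}$. Inserting this in
\eqref{supp} and in the first inequality of \eqref{uj} gives
$$
2^ju_j\preceq\sum_{|k-j|\leq3}\omega_k+(1+j)2^{-j\beta}.
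$$
The right side is summable, so $\nabla u$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(i) By Lemma \ref{mass}, the semigroup property and Theorem \ref{T1}, the kernels of the
potentials in that lemma satisfy (HK) on $[0,T)$. The constant depends on the potential only
through the majorant $(\omega_j)$. By their Duhamel series, these kernels are continuous in
$(x,y)$.

Choose $1\leq\lambda_j\uparrow\infty$ such that $(\lambda_j\omega_j)$ still satisfies
\eqref{B}. Let $c',c''$ be mollifications of $c$ at scales at most $\eps$, possibly with two
different functions $\eta$. They are bounded and Lipschitz in $x$. By Bernstein's inequality,
$\|\Delta_j(c''-c')\|_\infty\preceq(1\wedge2^j\eps)\omega_j$. Put
$$
\lambda(\eps):=\inf_j\frac{\lambda_j}{1\wedge2^j\eps}\geq1,
$$
which tends to $\infty$ as $\eps\downarrow0$. The potentials $c'\pm\lambda(\eps)(c''-c')$ have
the majorant $(C\lambda_j\omega_j)$. So \eqref{conv} gives
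$|p_{c''}-p_{c'}|\preceq\rho/\lambda(\eps)$. This proves the convergence and the independence
of $\eta$. Continuity, (HK) and the C-K equation pass to the limit.

Next fix $\lambda\geq1$. By Lemma \ref{mass} and Theorem \ref{T1}, there is
$\delta_\lambda>0$ such that $p_{\pm\lambda c^\eps}\leq C\rho$ for $t-s<\delta_\lambda$, with
$C$ independent of $\lambda$ and $\eps$. By \eqref{conv}, $|p_c-p_0|\preceq\rho/\lambda$ for
such $s,t$. Hence $p_c/p_0\to1$.

(ii) By Lemma \ref{mass} and Theorem \ref{T2}, the kernels $p_{c^\eps}$ satisfy \eqref{Hol} for
$t-s<\delta$, uniformly in $\eps$. For larger $t-s$, use the C-K equation at time
$s+\delta/2$. Then let $\eps\downarrow0$.

(iii) Replacing $\omega_j$ by $\omega_j\wedge2^j$, we may assume that
$c(x):=\sum_j\omega_j\cos(2^jx_1)$ is a tempered distribution, while \eqref{B} still fails.
Note that $\Delta_jc=\omega_j\cos(2^jx_1)$. Let $u_n:=\int p_{S_nc}(0,\cdot;t,y)\dif y$, which
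we regard as a function on the torus $(\mR/2\pi\mathbb Z)^d$.

Suppose that $\sum2^{-j}\omega_j^2=\infty$, and take $a=1$. Every term of the Duhamel series of
$u_n$ has nonnegative Fourier coefficients. So the mean of $u_n$ is at least the mean of the
quadratic term, which is
$$
\frac12\sum_{j\leq n}\omega_j^2\iint_{0<r<r'<t}\e^{-2^j(r'-r)}\dif r\dif r'
\geq C_t^{-1}\sum_{j\leq n}2^{-j}\omega_j^2\to\infty.
$$

Suppose that $\sum2^{-j\beta}\omega_j=\infty$. Take $1/a:=K+\sum_j2^{-j\beta}\cos(2^jx_1)$ with
$K:=1+\sum_j2^{-j\beta}$. Then $a\in\mH^\beta$ and $\inf a>0$. The process $X$ is a time change
of the Cauchy process, so the probability measure $\pi$ on the torus proportional to
$\dif x/a$ is invariant. By Jensen's inequality,
$$
\int u_n\,\dif\pi\geq\exp\Big(t\int S_nc\,\dif\pi\Big)
=\exp\Big(\frac t{2K}\sum_{j\leq n}2^{-j\beta}\omega_j\Big)\to\infty.\qedhere
$$
\end{proof}

\section{Failure of the criterion for $\alpha>1$}

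\begin{proposition}\label{ex}
Let $d=1$ and $\alpha\in(1,2)$, and let $\rho^{(\alpha)}$ be the heat kernel of
$\Delta^{\alpha/2}$. There is a smooth periodic potential $c(t,x)$ such that the heat kernel
$p$ of $\Delta^{\alpha/2}+c$ satisfies {\rm(M)} with $T=\infty$, while
$p(s,x;t,y)/\rho^{(\alpha)}(t-s,x-y)$ is unbounded.
\end{proposition}
\begin{proof}
Write $L:=\Delta^{\alpha/2}$, with symbol $-|\xi|^\alpha$ and L\'evy measure $\nu_\alpha$. Let
$$
H:=2+\cos,\qquad V:=-(H'+LH)/H,\qquad c(t,x):=V(x+t).
$$
On the circle, $L+\p_x+V$ generates a compact, positivity improving semigroup and annihilates
$H$. By the Krein--Rutman theorem and elliptic regularity, there is a smooth periodic $G>0$
with $G'=LG+VG$ and $\int_0^{2\pi}GH=1$. The functions $h=H(x+t)$ and $g=G(x+t)$ solve the
backward and forward equations, and they are bounded above and below. By comparison, (M) holds
for all times.

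Transform by $h$ as in Section 2, and let $X_0$ have density $GH$ on $[0,2\pi)$. Then $X_r+r$
has density $GH$ modulo $2\pi$ for all $r$. Since $\int z\sin z\,\nu_\alpha(\dif z)=\alpha$,
the drift of $X$ at a point where $x+r=\xi$ is
$$
\frac1{H(\xi)}\,\mathrm{p.v.}\int zH(\xi+z)\,\nu_\alpha(\dif z)=\frac{\alpha H'(\xi)}{H(\xi)}.
$$
Thus $\mE^\mQ(X_t-X_0)=\alpha t\int_0^{2\pi}GH'$.

The equations for $G$ and $H$ give $(GH)'=HLG-GLH$. In particular $\phi:=\log(G/H)$ is not
constant, since otherwise $H^2$ would be. Multiplying by $\phi$, integrating and symmetrizing,
we find
$$
2\int_0^{2\pi}GH'=-\frac12\int_0^{2\pi}\!\!\int_{\mR}H(\xi)H(\xi+z)\,
\delta_z(\e^\phi)(\xi)\,\delta_z\phi(\xi)\,\nu_\alpha(\dif z)\dif\xi<0.
$$
So $|\mE^\mQ(X_t-X_0)|$ grows linearly in $t$. A bound $p\preceq\rho^{(\alpha)}$ would give
$\mE^\mQ|X_t-X_0|\preceq t^{1/\alpha}$, which is impossible for large $t$.
\end{proof}

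\begin{remark}\rm
For $\alpha=1$ this does not happen. Let $a>0$, $b$ and $c$ be smooth and periodic in $(t,x)$.
The Krein--Rutman theorem, applied to the period map on the torus, gives $\lambda\in\mR$ and
positive periodic solutions of the backward and forward equations for $\sL-\lambda$. So (M)
holds for $\sL-\lambda$ with $T=\infty$. By Theorem \ref{T1},
$p(s,x;t,y)\asymp\e^{\lambda(t-s)}\rho(t-s,x-y)$ for all $t>s$.
\end{remark}

\end{document}
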